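\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\CU}{\mathrm{CU}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\nm}{nm}

\title[Fodor's lemma and Solovay's theorem can fail everywhere]
{Fodor's lemma and Solovay's splitting theorem\\ can both fail everywhere}
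\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the following is equiconsistent with $\ZF$. The Boolean Prime
Ideal Theorem holds, all successor cardinals are regular, and every
uncountable regular cardinal is a countable union of nonstationary sets and
has a stationary subset that cannot be split into two stationary sets.
Moreover, for every regular $\lambda$, the club filter on $\lambda^+$
restricted to cofinality $\lambda$ is an ultrafilter. In particular,
``$\omega_1$ is regular and its club filter is an ultrafilter'' has no large
cardinal strength. We also show that no other pair of regular cardinals can
have this ultrafilter property in a model with the cofinalities of $L$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable regular cardinal. The \emph{club filter}
consists of the subsets of $\kappa$ that contain a club. A stationary set
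$S\subseteq\kappa$ is an \emph{atom} if it is not the union of two disjoint
stationary sets, that is, if the club filter restricted to $S$ is an
ultrafilter. Write $E^\kappa_\lambda=\{\alpha<\kappa:\cf\alpha=\lambda\}$.
In $\ZFC$, Fodor's lemma says that the club filter is normal, and Solovay's
splitting theorem implies that there are no atoms.

\subsection*{Previous results}
Following Bilinsky and Gitik \cite{BG}, Karagila \cite{K} showed that, over a
model of $\GCH$ and without changing cofinalities, Fodor's lemma can be made
to fail at any prescribed class of regular cardinals, with prescribed
completeness of the club filters. In particular, all club filters can fail to
be $\sigma$-complete. At a \emph{single} $\kappa$ he obtained more: $\kappa$
can be a countable union of nonstationary sets. His global construction gives
this up, and the intersection witnessing incompleteness remains stationary
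\cite[\S5]{K}. Gitman, Hamkins and Karagila \cite{GHK} proved an analogue of
the local theorem for the class of ordinals, and Duncan \cite{D} gives a
recent application of the local theorem.

The models with atoms that I know of all come from large cardinals or
determinacy. Solovay showed that determinacy makes the club filter on
$\omega_1$ an ultrafilter \cite[Theorem 33.12]{J}, and Mitchell \cite{M}
obtained this conclusion from measurable cardinals of high order. For ordinal
definable versions, see Hoffelner \cite{H} at $\omega_1$, from a measurable
cardinal, and Blue, Larson and Sargsyan \cite{BLS} at all uncountable regular
cardinals, from strong determinacy hypotheses. Splitting theorems from weak
forms of choice are in \cite{LS}.

\subsection*{New results}
Let $\BPI$ denote the Boolean Prime Ideal Theorem.

\begin{main}\label{A}
Let $V_0$ be a countable transitive model of $\ZFC+\GCH$. Let $F$ be a
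definable function of $V_0$ on a class of uncountable regular cardinals, such
that each $F(\kappa)\le\kappa$ is an infinite regular cardinal. There is a
transitive model $N\supseteq V_0$ of $\ZF+\BPI$, with the same ordinals,
cofinalities and $\omega$-sequences of ordinals as $V_0$, in which the
following hold for every uncountable regular $\kappa$.
\begin{enumerate}
\item If $\kappa\notin\dom F$, then Fodor's lemma holds at $\kappa$.
\item If $\kappa\in\dom F$, then the club filter on $\kappa$ is
$F(\kappa)$-complete, and there is a regressive $h\colon\kappa\to F(\kappa)$
such that $\{\alpha:h(\alpha)<\xi\}$ is nonstationary for all
$\xi<F(\kappa)$. Thus Fodor's lemma fails on every stationary subset of
$\kappa$.
\item If $F(\kappa)=\omega$, then $\kappa$ has an atom. If in addition
$\kappa=\lambda^+$ with $\lambda$ regular, then $E^\kappa_\lambda$ is an atom.
\end{enumerate}
\end{main}

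All forcing relations in the proof are definable, so it gives relative
consistency in the usual way. Take $V_0\models V=L$, and let $F$ be constantly
$\omega$ on all uncountable regular cardinals.

\begin{maincor}\label{B}
If $\ZF$ is consistent, then so is $\ZF+\BPI$ together with all of the
following.
\begin{enumerate}
\item[(a)] Cofinalities agree with $L$, so all successor cardinals are regular.
\item[(b)] Every ordinal of uncountable cofinality is a countable union of
nonstationary sets.
\item[(c)] Every uncountable regular cardinal has an atom.
\item[(d)] $E^{\lambda^+}_\lambda$ is an atom for every infinite regular
$\lambda$. In particular, the club filter on $\omega_1$ is an ultrafilter.
\end{enumerate}
\end{maincor}

For singular ordinals, (b) follows by transferring the partition along a
continuous cofinal map. Clause (d) is sharp.

\begin{main}[$\ZF$]\label{C}
Let $\lambda<\mu<\kappa$ be infinite regular cardinals. Suppose that either
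\textup{(i)} cofinalities agree with $L$, or \textup{(ii)} $\kappa=\mu^+$ and
$\kappa$ is not inaccessible in $L$. Then $E^\kappa_\lambda$ is not an atom.
\end{main}

So in the model of Corollary~\ref{B}, $E^\kappa_\lambda$ is an atom exactly
when $\kappa=\lambda^+$.

Theorem~\ref{A} keeps the control of completeness from \cite{K}. It adds the
failure on every stationary set at all prescribed cardinals simultaneously,
the atoms, and $\BPI$. One of the constructions in \cite{K} also retains
$\DC_{<\mu}$, where $\mu$ is the least value of $F$. We claim no dependent
choice; countable choice must fail as soon as $F$ takes the value $\omega$.

\subsection*{Method and credits}
To make an atom, we extend the club filter to an ultrafilter, shoot infinitely
many clubs through each suitable set in the ultrafilter, and repeat $\omega$
times. The main difficulty is that each ultrafilter must respect all the
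symmetries of the earlier stages. Theorem~\ref{thm:uf} provides such
ultrafilters. Its proof combines the maximal invariant filter argument of
Halpern and L\'evy \cite{HL} with Harrington's method for the
Halpern--L\"auchli theorem. For products of copies of one forcing, $\BPI$ is
due to Stefanovi\'c \cite{S}, and its proof by Harrington's method is due to
Ransom \cite{R}. We need a version for iterations in which each iterand depends
on finitely many earlier generics.

Iterated addition of symmetric sets of generics is familiar from Pincus
\cite{P} and Karagila \cite{Ki}, and iterations with restricted memory from
work of Shelah. The club-shooting forcing is that of \cite{BHK,AS}, and the
preparation in Lemma~\ref{lem:prep} follows an idea of \cite{K}. Standard facts
about forcing, symmetric extensions and partition relations are in \cite{J}.

\section{Preparation and club shooting}

Stronger conditions are smaller. A forcing is \emph{$\kappa$-distributive} if
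any intersection of fewer than $\kappa$ dense open sets is dense. For
separative forcings this is equivalent to adding no sequences of ordinals of
length less than $\kappa$. We use freely that if $\kappa$ is uncountable and
regular, and a forcing has a dense subset of size less than $\kappa$, then
every club of $\kappa$ in the extension contains a ground model club.

For unbounded $A\subseteq\kappa$, let $\CU(A)$ consist of the closed bounded
subsets of $\kappa$ contained in $A$, including $\emptyset$, ordered by
end-extension. This forcing is separative and adds a club contained in $A$.

We divide the cardinals $\kappa\in\dom F$ into three types.
\begin{itemize}
\item Type I: $F(\kappa)>\omega$.
\item Type II: $F(\kappa)=\omega$ and $\kappa$ is not the successor of a
regular cardinal.
\item Type III: $F(\kappa)=\omega$ and $\kappa=\lambda^+$ with $\lambda$ regular.
\end{itemize}
Dependence on $\kappa$ is suppressed in the following notation.

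\begin{lemma}\label{lem:prep}
There is a class generic extension $V\models\ZFC+\GCH$ of $V_0$, with a global
well-order as a predicate and with the same cofinalities and
$\omega$-sequences of ordinals, in which every $\kappa\in\dom F$ carries a
regressive $h\colon\kappa\to F(\kappa)$ and a set $E\subseteq\kappa$ as follows.
In type \textup{I}, $E=\emptyset$; in type \textup{II},
$E\subseteq E^\kappa_\omega$; in type \textup{III}, $E=E^\kappa_\lambda$.
For $\xi<F(\kappa)$ the set
\[Z_\xi=\{\alpha\in\kappa\setminus E:h(\alpha)\ge\xi\}\]
is unbounded. Writing $K_\xi=\CU(Z_\xi)^V$, we have:
\begin{enumerate}
\item In types \textup{I} and \textup{II}, every finite power of $K_\xi$ is
$\kappa$-distributive.
\item In types \textup{II} and \textup{III}, the following decreasing sets
$T_m$, $m<\omega$, are stationary:
\begin{align*}
T_m&=\{\delta\in E:h(\delta)\ge m\}&&\text{in type \textup{II}},\\
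T_m&=\{\delta\in E:h(\delta)\ge m\text{ and }Z_m\text{ contains a club of }
\delta\}&&\text{in type \textup{III}}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
First add a global well-order without adding sets. Then use the Easton support
iteration that forces at $\kappa\in\dom F$ with the poset $\mathbb C_\kappa$ of
pairs $(h,x)$, ordered by extension, where for some $\gamma<\kappa$ the
function $h\colon\gamma\to F(\kappa)$ is regressive (with $h(0)=0$) and
$x\colon\gamma\to2$. This poset is $\kappa$-closed and has size $\kappa$. By
the standard factor analysis, the iteration preserves $\ZFC$, $\GCH$ and
cofinalities, it adds no $\omega$-sequences of ordinals, and its part above
$\kappa$ adds no subsets of $\kappa$. The well-order lifts, using the generic
as a predicate. Our assertions depend only on $\mathcal P(\kappa)$, so we may
check them immediately after forcing with $\mathbb C_\kappa$.

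Let $h,x$ be the generic functions. In type II put
$E=\{\alpha\in E^\kappa_\omega:x(\alpha)=1\}$. Each $Z_\xi$ is unbounded by
genericity.

For (1), consider the conditions $((h,x),\check z_1,\dots,\check z_k)$ of
$\mathbb C_\kappa*\dot K_\xi^k$ such that, for some $\gamma>\xi$, we have
$\dom h=\gamma+1$ and $\max z_i=\gamma$ for all $i$. They form a dense set.
This set is $\kappa$-closed: at a limit height $\delta$, take unions, put
$h(\delta)=\xi$ and $x(\delta)=0$, and add $\delta$ to each $z_i$. So
$K_\xi^k$ adds no sequences of ordinals of length less than $\kappa$.

For (2), put $\lambda=\omega$ in type II, and let $\dot C$ name a club. Below a
given condition build decreasing conditions $p_i$, $i<\lambda$, with domains
$\gamma_i+1$. Arrange that the $\gamma_i>m$ are increasing and continuous, that
$\gamma_i$ is a successor for nonlimit $i$, that $h(\gamma_i)=m$, and that
$p_{i+1}$ forces $\dot C$ to meet $(\gamma_i,\gamma_{i+1})$. At
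$\delta=\sup_i\gamma_i$ put $h(\delta)=m$ and $x(\delta)=1$. The result forces
$\delta\in\dot C\cap T_m$. In type III this uses that every $\gamma_i$ has
cofinality less than $\lambda$, and so belongs to $Z_m$.
\end{proof}

From now on $V$ is the ground model. The next lemma lets us control club
forcings from several different models by one forcing from $V$.

\begin{lemma}\label{lem:code}
Let $V\subseteq W_i\subseteq W$, for $1\le i\le k$, be transitive models of
$\ZFC$ in which $\kappa$ is regular. Let $Z\in V$ be unbounded in $\kappa$, and
let $K=\CU(Z)^V$. Suppose that $Z\subseteq A_i\subseteq\kappa$, that
$A_i\in W_i$, and that $Q_i=\CU(A_i)^{W_i}$ has size $\kappa$ in $W_i$. Let
$c\in Q=\prod_iQ_i$. There is an order-preserving map
$\varphi=(\varphi_1,\dots,\varphi_k)\colon K\to Q$ such that:
\begin{enumerate}
\item $\varphi_i\in W_i$, $\varphi(\emptyset)=c$, and
$\max\varphi_i(z)=\max(z\cup c_i)$ for $z\ne\emptyset$;
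\item whenever $q\le\varphi(z)$, there is $z'\le z$ with $\varphi(z')\le q$.
\end{enumerate}
Consequently preimages of dense open sets are dense open, and the image of a
$W$-generic filter on $K$ generates a $W$-generic filter on $Q$ containing $c$.
\end{lemma}

\begin{proof}
Write $y^*=\sup\{\alpha+1:\alpha\in y\}$. In $V$ fix
$t=(t_1,\dots,t_k)\colon Z\to\kappa^k$ taking every value unboundedly often. In
$W_i$ enumerate $Q_i$ as $\langle b^i_\eta:\eta<\kappa\rangle$. Put
\[
\varphi_i(z)=c_i\cup\Bigl(\Bigl(z\cup\bigcup_{\beta\in z}
\bigl(b^i_{t_i(\beta)}\cap[(z\cap\beta)^*,\beta)\bigr)\Bigr)\setminus c_i^*\Bigr).
\]
Thus each point of $z$ codes how to fill the gap immediately below it. The set
$\varphi_i(z)$ is a closed subset of $A_i$, the map is order-preserving, and (1)
holds. Given $q\le\varphi(z)$, choose $\beta\in Z$ above $z$ and all the $q_i$,
with $b^i_{t_i(\beta)}=q_i$ for all $i$. Then
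$\varphi_i(z\cup\{\beta\})=q_i\cup\{\beta\}$.
\end{proof}

\section{Iterations with finite memory}

A \emph{level} is a pair $(\kappa,n)$ with $\kappa$ uncountable and regular and
$n<\omega$. Levels are ordered lexicographically. A \emph{simple} $P$-name for
a subset of $\kappa$ is a subset of $P\times\{\check\alpha:\alpha<\kappa\}$.
We write $\nm(\dot X)$ for the set of $\dot y$ such that $(p,\dot y)\in\dot X$
for some $p$.

We define nodes and conditions simultaneously. Formally, the recursion is on
the size of $d_u$.
\begin{itemize}
\item A \emph{node} is a tuple $u=(\ell_u,d_u,\dot A_u,j_u)$. Here
$\ell_u=(\kappa_u,n_u)$ is a level, $d_u$ is a finite closed set of nodes of
smaller level, $\dot A_u$ is a simple $P_{d_u}$-name for an unbounded subset of
$\kappa_u$, and $j_u$ is an ordinal, the \emph{index} of $u$.
\item A set $a$ of nodes is \emph{closed} if $d_u\subseteq a$ for all $u\in a$.
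\item $\dot Q_u$ names $\CU(\dot A_u)$ \emph{as computed in the
$P_{d_u}$-extension}.
\item For closed $a$, a condition in $P_a$ is a function $p$ on a finite closed
subset of $a$ such that each $p(u)$ is a simple $P_{d_u}$-name, forced by the
empty condition to belong to $\dot Q_u$. We put $q\le p$ if
$\dom q\supseteq\dom p$ and $q\res d_u\Vdash q(u)\le p(u)$ for all $u\in\dom p$.
\end{itemize}
The definition immediately gives, for closed $b$:
\begin{equation}\label{eq:amal}
\text{if $q\in P_b$ and $q\le p\res b$, then
$q\cup\bigl(p\res(\dom p\setminus b)\bigr)$ extends both $p$ and $q$.}
\end{equation}
So $P_b$ is a complete subforcing of $P_a$ when $b\subseteq a$. We write $G_b$
for the induced generic. If $u_1,\dots,u_k\notin b$ are distinct and all
$d_{u_i}\subseteq b$, then the natural map gives a forcing equivalence
\begin{equation}\label{eq:factor}
P_{b\cup\{u_1,\dots,u_k\}}\simeq
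P_b*(\dot Q_{u_1}\times\dots\times\dot Q_{u_k}).
\end{equation}
Indeed, any $P_b$-name for a member of $\dot Q_u$ is densely often forced equal
to a simple $P_{d_u}$-name for one. Let $C_u\subseteq A_u$ be the generic club
at $u$. By \eqref{eq:factor} and density, distinct nodes of the same level get
distinct clubs.

\subsection*{Isomorphisms}
Nodes are \emph{siblings} if their first three entries agree. Let $a$ be closed,
and let $f$ be an ordinal-valued function on $a$ that is injective on each set
of siblings. By recursion on levels define
\[\pi u=(\ell_u,\pi[d_u],\pi\dot A_u,f(u)),\qquad(\pi p)(\pi u)=\pi(p(u)),\]
with the usual action on names. By induction, $\pi$ is injective, $\pi[a]$ is
closed, and $\pi$ induces an isomorphism $P_a\to P_{\pi[a]}$. We call these maps
\emph{isomorphisms}. They are closed under composition, inverses and
restriction to closed sets. Each is determined by the indices of its values.

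A closed set $I$ is \emph{full} if all its nodes have indices in $\omega$, and
every isomorphic image, with indices in $\omega$, of a finite closed subset of
$I$ is contained in $I$.

Every isomorphism between finite closed subsets of a full $I$ extends to an
automorphism of $I$. To see this, proceed by recursion on levels. An
automorphism of the part below $\ell$ permutes the sibling classes of level
$\ell$. These classes are countably infinite, so the given finite partial
injections between them extend to bijections.

Let $I$ be full. A finite closed $e\subseteq I$ \emph{supports} a $P_I$-name if
that name is fixed by all automorphisms fixing $e$ pointwise. Let $\HS_I$ be
the class of names that hereditarily have supports. Its interpretation $N_I$ is
a symmetric extension of $V$, and so satisfies $\ZF$. Forced statements about
names in $\HS_I$ refer to $N_I$.

\begin{lemma}\label{lem:restrict}
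If $e$ supports $\dot x_1,\dots,\dot x_k\in\HS_I$ and
$p\Vdash\psi(\dot x_1,\dots,\dot x_k)$, then $p\res e$ forces the same
statement. The sets of ordinals in $N_I$ are exactly those lying in $V[G_e]$
for some finite closed $e\subseteq I$.
\end{lemma}

\begin{proof}
Let $q\le p\res e$. By giving the nodes of $\dom p\setminus e$ large distinct
indices, we find an automorphism $\pi$ fixing $e$ pointwise with
$\dom(\pi p)\cap\dom q\subseteq e$. By \eqref{eq:amal}, $q$ is compatible with
$\pi p$, which forces the statement. This proves the first assertion. It
follows that a set of ordinals with a name supported by $e$ lies in $V[G_e]$.
Conversely, every $P_e$-name is in $\HS_I$.
\end{proof}

\section{Invariant ultrafilters}

\begin{theorem}\label{thm:uf}
Let $I$ be full and let $e_0\subseteq I$ be finite and closed. Suppose that a
Boolean algebra $\dot B$, its operations, and a proper filter $\dot\Phi$ on it
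are given by names in $\HS_I$ supported by $e_0$. Then some name in $\HS_I$
supported by $e_0$ is forced to be an ultrafilter on $\dot B$ extending
$\dot\Phi$. In particular, $N_I\models\BPI$.
\end{theorem}

\begin{proof}
We may assume $I\ne\emptyset$, so that $I$ is infinite. Let $\Gamma$ be the
group of automorphisms of $I$ fixing $e_0$ pointwise. Write $x^0=x$ and
$x^1=\neg x$. Consider the pairs $(\dot U_0,\dot U_1)$ of $\Gamma$-invariant
subsets of $P_I\times\nm(\dot B)$ for which it is forced that
$U_0,U_1\subseteq B$ and that
\[\Phi\cup U_0\cup\{\neg x:x\in U_1\}\]
generates a proper filter. By Zorn's lemma in $V$, take a pair maximal under
inclusion. The generated filter and its dual ideal $J$ have names supported by
$e_0$. It suffices to show that $U_0\cup U_1=B$ is forced.

Suppose instead that $p\Vdash\dot x\in\dot B\setminus(\dot U_0\cup\dot U_1)$,
where $\dot x\in\nm(\dot B)$. Extend $p$ so that $e=\dom p$ properly contains
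$e_0$ and supports $\dot x$. Extend it further in $P_e$ so that
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{for any distinct $u,v\in e$ of the same level, there is $\gamma$ such that}\\
\text{$p$ decides ``$\gamma\in C_u$'' and ``$\gamma\in C_v$'' in opposite ways.}
\end{gathered}
\end{equation}
List $e\setminus e_0$ as $u_1,\dots,u_m$. A \emph{copy} is an isomorphism with
domain $e$ that is the identity on $e_0$. If $\sigma$ is a copy into $I$, then
$\sigma\dot x$ is well defined, by extending $\sigma$ to a member of $\Gamma$.

\medskip\noindent\emph{Step 1: finite obstructions.}
Let $q\le p$ in $P_e$ and let $\eps<2$. By maximality, we cannot add the
$\Gamma$-orbit of $(q,\dot x)$ to $\dot U_\eps$. So there are a finite nonempty
set $\Pi_{q,\eps}$ of copies into $I$ and a condition $r_{q,\eps}$ such that
\begin{equation}\label{eq:obs}
r_{q,\eps}\le\pi q\quad(\pi\in\Pi_{q,\eps}),\qquad
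r_{q,\eps}\Vdash\bigwedge_{\pi\in\Pi_{q,\eps}}(\pi\dot x)^\eps\in\dot J.
\end{equation}
By Lemma~\ref{lem:restrict}, we may take
$\dom r_{q,\eps}=\bigcup\{\pi[e]:\pi\in\Pi_{q,\eps}\}$.

For any condition $s$, with arbitrary ordinal indices, let $\Sigma(s)$ be the
finite set of copies $\sigma$ with $s\le\sigma p$. Call
$\chi\colon\Sigma(s)\to2$ \emph{safe for $s$} if there are no $q,\eps$ and
isomorphism $\rho$ on $\dom r_{q,\eps}$, fixing $e_0$ pointwise, such that
\begin{equation}\label{eq:bad}
s\le\rho r_{q,\eps}\qquad\text{and}\qquad
\chi(\rho\pi)=\eps\quad\text{for all }\pi\in\Pi_{q,\eps}.
\end{equation}

Every $s\in P_I$ has a safe colouring. Indeed, $J$ is proper, and $s$ forces
that the finitely many elements
$\bigwedge_{\sigma\in\Sigma(s)}(\sigma\dot x)^{\chi(\sigma)}$, for
$\chi\colon\Sigma(s)\to2$, have join $1$. So for some $\chi$, an extension of
$s$ forces the corresponding element to lie outside $J$. If \eqref{eq:bad} held
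for this $\chi$, then extending $\rho$ to a member of $\Gamma$ and applying it
to \eqref{eq:obs} would give a contradiction.

\medskip\noindent\emph{Step 2: enlarging the index set.}
Let $\nu=|P_I|$, an infinite cardinal. By the Erd\H os--Rado theorem, choose an
uncountable cardinal $\theta$ with $\theta\to(\omega)^m_\nu$. For an increasing
$m$-tuple $\bar\xi$ from $[\omega,\theta)$, let $\sigma_{\bar\xi}$ be the copy
giving $u_j$ the index $\xi_j$. Let $I^*$ be the union of the ranges of these
copies. It is a closed set.

Any finite union of these ranges is isomorphic, over $e_0$, to a subset of $I$:
relabel it with natural numbers and use fullness. Safety is invariant under such
isomorphisms. Hence every $s\in P_{I^*}$ has a safe colouring. Also, if
$s'\le s$, then a safe colouring for $s'$ restricts to one for $s$. An inverse
limit of nonempty finite sets over a directed set is nonempty. Applying this in
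the full $P_{I^*}$-extension, which satisfies choice, we obtain a
$P_{I^*}$-name $\dot\chi$ for a colouring of $\bigcup_{s\in G}\Sigma(s)$ whose
restriction is safe for every $s\in G$.

\medskip\noindent\emph{Step 3: homogenization.}
For each $\bar\xi$ choose $s_{\bar\xi}\le\sigma_{\bar\xi}p$ in $P_{I^*}$
deciding $\dot\chi(\sigma_{\bar\xi})$. List $\dom s_{\bar\xi}$ without
repetition as $f_0(\bar\xi),f_1(\bar\xi),\dots$, beginning with the image under
$\sigma_{\bar\xi}$ of a fixed listing of $e$. Call $\bar\xi$ and $\bar\eta$
equivalent if the decided colours agree, the lists have the same length, and
\[\tau_{\bar\xi,\bar\eta}\colon f_k(\bar\xi)\longmapsto f_k(\bar\eta)\]
is an isomorphism carrying $s_{\bar\xi}$ to $s_{\bar\eta}$. There are at most
$\nu$ classes, since each $s_{\bar\xi}$ is isomorphic to a member of $P_I$.

Choose $H\subseteq[\omega,\theta)$ of order type $\omega$ all of whose
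increasing $m$-tuples are equivalent. For these tuples, the decided colour
$\eps$ and the condition
\[q=\sigma_{\bar\xi}^{-1}\bigl(s_{\bar\xi}\res\sigma_{\bar\xi}[e]\bigr)\le p\]
do not depend on $\bar\xi$. By Ramsey's theorem and the canonical Ramsey theorem
\cite{ER}, we can shrink $H$ so that:
\begin{enumerate}
\item[(a)] whether $f_k(\bar\xi)=f_{k'}(\bar\eta)$ depends only on $k$, $k'$
and the order and equality relations among the entries of $\bar\xi$ and
$\bar\eta$;
\item[(b)] for each $k$ there is $w_k\subseteq\{1,\dots,m\}$ such that
$f_k(\bar\xi)=f_k(\bar\eta)$ if and only if $\bar\xi\res w_k=\bar\eta\res w_k$.
\end{enumerate}
Let $H'$ consist of every second element of $H$. Call two tuples from $H'$
\emph{aligned} if $\xi_i=\eta_j$ implies $i=j$.

We claim that for aligned $\bar\xi$ and $\bar\eta$, the conditions
$s_{\bar\xi}$ and $s_{\bar\eta}$ agree on their common domain. Suppose that
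$f_k(\bar\xi)=f_{k'}(\bar\eta)$, and let $j\in w_k$. If $\xi_j$ did not occur in
$\bar\eta$, we could replace it by its successor in $H$. This preserves the
equality by (a), but changes the value of $f_k$ by (b), which is absurd. So
$\xi_j$ occurs in $\bar\eta$, and $\xi_j=\eta_j$ by alignment. Hence
$f_k(\bar\eta)=f_k(\bar\xi)=f_{k'}(\bar\eta)$, and $k=k'$. Thus
$\tau_{\bar\xi,\bar\eta}$ fixes the common domain pointwise. That domain is
closed, so for each $v$ in it, $\tau_{\bar\xi,\bar\eta}$ fixes all
$P_{d_v}$-names. Therefore $s_{\bar\eta}(v)=s_{\bar\xi}(v)$, as claimed.

\medskip\noindent\emph{Step 4: realizing an obstruction.}
For the $q$ and $\eps$ just found, put $\Pi=\Pi_{q,\eps}$, $r=r_{q,\eps}$ and
$a=\dom r$. Each $v\in a\setminus e_0$ equals $\pi u_j$ for some $\pi\in\Pi$ and
some $j$. This $j$ is determined by $v$, by \eqref{eq:sep} and because $r$
extends every $\pi p$. Call $j$ the \emph{role} of $v$.

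Give the nodes of $a\setminus e_0$ distinct indices from $H'$, with smaller
roles getting smaller indices. Let $\rho$ be the resulting isomorphism on $a$,
fixing $e_0$. For each $\pi\in\Pi$ we have $\rho\pi=\sigma_{\bar\xi^\pi}$ for an
increasing tuple $\bar\xi^\pi$ from $H'$, and these tuples are pairwise aligned.
By Step 3, $s=\bigcup_{\pi\in\Pi}s_{\bar\xi^\pi}$ is a condition. It forces
$\dot\chi(\rho\pi)=\eps$ for all $\pi\in\Pi$. Moreover,
\[\rho r\le\bigcup_{\pi\in\Pi}\rho\pi q=s\res\rho[a].\]
By \eqref{eq:amal}, $s$ and $\rho r$ have a common extension $s'\in P_{I^*}$.
Then $s'$ forces that $\dot\chi\res\Sigma(s')$ is not safe for $s'$, a
contradiction.
\end{proof}

\section{The construction}

We select nodes by recursion on levels, using the global well-order. Let
$I_\ell$ be the set of nodes selected at levels below $\ell$. Write $\HS_\ell$
and $N_\ell$ for $\HS_{I_\ell}$ and $N_{I_\ell}$, and put $e_\ell=e\cap I_\ell$.
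As a subscript of $I$, $\HS$, $N$ or $e$, the cardinal $\kappa$ abbreviates the
level $(\kappa,0)$.

Let $\ell=(\kappa,n)$.
\begin{itemize}
\item If $\kappa\notin\dom F$, select no nodes.
\item If $\kappa$ has type I and $n=0$, select all
$(\ell,\emptyset,\check Z_\xi,j)$ with $\xi<F(\kappa)$ and $j<\omega$. If
$\kappa$ has type I and $n>0$, select no nodes.
\item If $\kappa$ has type II or III, choose $\dot U_\ell\in\HS_\ell$, supported
by $\emptyset$, and forced to be an ultrafilter on $\kappa$ in $N_\ell$ that
contains all clubs of $N_\ell$, all the sets $T_m$, and, if $n>0$, all members
of $U_{(\kappa,n-1)}$. Select all nodes $(\ell,d,\dot A,j)$ with
$d\subseteq I_\ell$ and $j<\omega$ such that, for some $m<\omega$,
\[\Vdash_{P_{I_\ell}}\ \check Z_m\subseteq\dot A\in\dot U_\ell.\]
\end{itemize}
Each $I_\ell$ is full. This follows by induction, because finite isomorphisms
extend to automorphisms, and automorphisms fix the chosen ultrafilter names.

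\begin{proposition}\label{prop:pres}
For every level $\ell=(\kappa,n)$ the following hold.
\begin{enumerate}
\item[(a)] The construction can be carried out at $\ell$.
\item[(b)] Let $e\subseteq I_{(\kappa,n+1)}$ be finite and closed. Then
$P_{I_\ell}$ forces that $Q=\prod_{u\in e\setminus I_\ell}Q_u$ has size at most
$\kappa$ and is $\kappa$-distributive in $W=V[G_{e_\ell}]$.
\item[(c)] In types \textup{II} and \textup{III}, it is also forced that every
$B\in U_\ell\cap W$ is stationary in every extension of $W$ by $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\ell$. Over a model of $\GCH$, a $\kappa$-distributive
forcing of size at most $\kappa$ preserves cofinalities and $\GCH$. So
\eqref{eq:factor} gives the following for every finite closed set $d$ of
selected nodes at whose levels (b) is known.
\begin{enumerate}
\item[(F1)] $V[G_d]$ satisfies $\GCH$, and has the same cofinalities and
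$\omega$-sequences of ordinals as $V$.
\item[(F2)] For every uncountable regular $\kappa'$, the forcing
$P_{d_{\kappa'}}$ has a dense subset of size less than $\kappa'$. The models
$V[G_d]$ and $V[G_{d_{\kappa'}}]$ have the same sequences of ordinals of length
less than $\kappa'$.
\end{enumerate}
In particular, $N_\ell$ has the same cofinalities as $V$, by
Lemma~\ref{lem:restrict}.

For (a), only types II and III need an argument. The algebra
$\mathcal P(\kappa)^{N_\ell}$ and the filter generated by the required sets have
names supported by $\emptyset$. By Theorem~\ref{thm:uf}, it suffices to see that
this filter is proper. If $n=0$, then by (F2) every club in $N_\ell$ contains a
club of $V$, and so meets every $T_m$. If $n>0$, let $C\in N_\ell$ be a club and
let $B\in U_{(\kappa,n-1)}$. Choose a finite closed $d\subseteq I_\ell$ with
$C\in V[G_d]$ and $B\in V[G_{d_{(\kappa,n-1)}}]$. Then $B\cap C\ne\emptyset$ by
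(c) at the previous level. This proves (a).

For (b) and (c) we may assume $\kappa\in\dom F$. By (F1), each factor $Q_u$ of
$Q$ has size $\kappa$ in $V[G_{d_u}]$. Fix $\xi<F(\kappa)$ such that
$Z_\xi\subseteq A_u$ is forced for all $u\in e$ with $\kappa_u=\kappa$. Put
$K=K_\xi$ and $g=G_{e_\kappa}$. Fix in $V$ a dense set
$S\subseteq P_{e_\kappa}$ of size less than $\kappa$.

In types II and III, given $B\in U_\ell\cap W$, put
\[T=B\cap T_\xi\cap\bigcap_{u\in e\setminus I_\ell}A_u.\]
Then $T\in U_\ell\cap W$. Every club of $W$ belongs to $U_\ell$, so $T$ is
stationary in $W$. This settles the case $e\subseteq I_\ell$, and we assume from
now on that $Q$ has at least one factor.

\medskip\noindent\emph{Distributivity in types I and II.}
First, every finite power $K^j$ is $\kappa$-distributive in $V[g]$. Let
$\dot D_\eta$, for $\eta<\nu<\kappa$, be names for dense open subsets of $K^j$.
For $s\in S$, the set
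\[D_{\eta,s}=\{z\in K^j:\exists s'\le s\ (s'\Vdash z\in\dot D_\eta)\}\]
is dense open in $V$. By Lemma~\ref{lem:prep}, the intersection of all these
sets is dense. Each of its members is forced to lie in every $\dot D_\eta$.

Now let $n'\le n$, and suppose that all finite powers of $K$ are
$\kappa$-distributive in $W'=V[G_{e_{(\kappa,n')}}]$. Let $Q'$ be the product of
the $Q_u$ for $u\in e$ of level $(\kappa,n')$. For any $c\in Q'$,
Lemma~\ref{lem:code} gives an order-preserving map
\[\varphi\times\mathrm{id}\colon K\times K^j\longrightarrow Q'\times K^j\]
that sends $(\emptyset,z)$ to $(c,z)$ and pulls dense open sets back to dense
open sets. Hence $Q'\times K^j$ is $\kappa$-distributive in $W'$. So $K^j$ adds
no sequences of ordinals of length less than $\kappa$ over the $Q'$-extension of
$W'$. Being separative, it is $\kappa$-distributive there. Induction on $n'$ now
gives (b), by taking $n'=n$ and $j=0$.

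\medskip\noindent\emph{Stationarity in type II.}
Work in $W$. Let $c\in Q$, and let $\dot C$ name a club. Take an elementary
submodel $M$ of a large $H(\theta)$, containing $Q$, $c$ and $\dot C$, with
$M\cap\kappa=\delta\in T$. Let $\langle\delta_i:i<\omega\rangle$ be cofinal in
$\delta$. Choose decreasing conditions $q^i\le c$ in $M$ such that every
coordinate of $q^i$ has maximum above $\delta_i$, and $q^i$ forces some ordinal
in $(\delta_i,\delta)$ into $\dot C$.

Each $Q_u$ has an enumeration in $V[G_{d_u}]$, and every $\omega$-sequence of
ordinals in $W$ lies in $V$. So $\langle q^i_u:i<\omega\rangle\in V[G_{d_u}]$.
Since $\delta\in A_u$, we get $q_u=\{\delta\}\cup\bigcup_iq^i_u\in Q_u$. The
condition $q\le c$ forces $\delta\in\dot C\cap B$.

\medskip\noindent\emph{Type III.}
Here $\kappa=\lambda^+$ and $|S|\le\lambda$. We prove the following in $W$.
\begin{quote}
$(*)$ If $c\in Q$ and $D_\eta\subseteq Q$ is dense open for each $\eta<\kappa$,
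then there are $\delta\in T\setminus\lambda$ and $q\le c$ such that
$q\in\bigcap_{\eta<\delta}D_\eta$ and $\max q_u=\delta$ for all $u$.
\end{quote}
This gives (b), on taking $B=\kappa$. For (c), let $\dot C$ name a club, fix a
coordinate $u$, and let $D_\eta$ consist of the $q$ with $q_u\ne\emptyset$ that
force $\dot C$ to meet $(\eta,\max q_u]$. The condition given by $(*)$ then
forces $\delta\in\dot C$.

To prove $(*)$, take $\varphi\colon K\to Q$ from Lemma~\ref{lem:code} with
$\varphi(\emptyset)=c$. Members of $K$ are closed and avoid $E^\kappa_\lambda$,
so they have order type less than $\lambda$. By $\GCH$, for each
$\delta<\kappa$ the set $K|\delta=\{z\in K:z\subseteq\delta\}$ has size at most
$\lambda$. Hence in $W$ there are club many $\delta$ such that
$\varphi^{-1}[D_\eta]\cap K|\delta$ is dense in $K|\delta$ for all
$\eta<\delta$. Choose such a $\delta\in T$, above $\lambda$ and above all
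coordinates of $c$. By (F2),
\[R=\{(\eta,z)\in\delta\times K|\delta:\varphi(z)\in D_\eta\}\]
lies in $V[g]$. Take a name $\dot R$ for it, and $s_0\in g$ forcing that
$\{z:(\eta,z)\in\dot R\}$ is a dense subset of $K|\delta$ for every
$\eta<\delta$.

Now work in $V$. Since $\delta\in T_\xi$, there is a club $y\subseteq Z_\xi$ of
$\delta$ of order type $\lambda$. List the pairs $(\eta,s)$ with $\eta<\delta$,
$s\in S$ and $s\le s_0$ in order type $\lambda$. We build a decreasing sequence
$\langle z_i:i<\lambda\rangle$ in $K|\delta$, starting with $z_0=\emptyset$. If
the $i$th pair is $(\eta,s)$, choose $z'\le z_i$ in $K|\delta$ and $s'\le s$
with $s'\Vdash(\eta,z')\in\dot R$. Obtain $z_{i+1}$ by adding to $z'$ a point of
$y$ above it. At limit stages take the union together with its supremum. This
supremum is below $\delta$ and belongs to $y$. The maxima of the $z_i$ for
$i>0$ form an increasing $\lambda$-sequence in $y$, so they are cofinal in
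$\delta$.

For each $\eta<\delta$, the conditions $s'$ chosen for $\eta$ are dense below
$s_0$. So one of them is in $g$, and $\varphi(z_i)\in D_\eta$ for some $i$. The
sequence $\langle z_i\rangle$ is in $V$, and $\varphi_u\in V[G_{d_u}]$.
Therefore
\[q_u=\{\delta\}\cup\bigcup_{i<\lambda}\varphi_u(z_i)\]
belongs to $V[G_{d_u}]$. It is a closed subset of $A_u$ with maximum $\delta$.
So $q\in Q$, and $q$ witnesses $(*)$.
\end{proof}

Thus (F1) and (F2) hold for all finite closed sets of selected nodes.

\section{Proof of Theorem~\ref{A}}

Let $I=\bigcup_\ell I_\ell$ and $P=\bigcup_\ell P_{I_\ell}$. Let $G\subseteq P$
be generic for the dense classes definable in $V$ with its predicates. By
\eqref{eq:amal}, each $G_{I_\ell}$ is generic. Automorphisms preserve levels, so
$\HS_\ell\subseteq\HS_{\ell'}$ for $\ell\le\ell'$. Put
\[\HS=\bigcup_\ell\HS_\ell,\qquad N=\bigcup_\ell N_\ell.\]

Define forcing for atomic formulas using any $P_{I_\ell}$ that is large enough
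for the condition and the names. By \eqref{eq:amal}, the choice of $\ell$ does
not matter. Extend to all formulas by the usual clauses, with quantifiers
ranging over $\HS$. For each formula this relation is definable, and the usual
induction proves the truth lemma for $N$.

Each automorphism of $I_\ell$ has a \emph{canonical extension} to $I$, which
keeps the indices of all nodes outside $I_\ell$. These extensions preserve $P$,
$\HS$ and the forcing relation. So Lemma~\ref{lem:restrict} holds for $N$, with
the same proof.

\begin{lemma}
$N\models\ZF+\BPI$.
\end{lemma}

\begin{proof}
As an increasing union of transitive models of $\ZF$, $N$ satisfies
Extensionality, Foundation, Pairing, Union and Infinity. Fix
$\dot X\in\HS_\ell$, let $X=\dot X^G$, and let $\psi$ be a formula with
parameters from $\HS_\ell$.

\emph{Separation.} The name
\[\{(p,\dot y)\in P_{I_\ell}\times\nm(\dot X):
p\Vdash\dot y\in\dot X\wedge\psi(\dot y)\}\]
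is in $\HS_\ell$. By Lemma~\ref{lem:restrict}, its value is
$\{y\in X:N\models\psi(y)\}$.

\emph{Collection.} For each $(p,\dot y)\in P_{I_\ell}\times\nm(\dot X)$ choose,
if possible, $q\le p$ and $\dot z\in\HS$ with $q\Vdash\psi(\dot y,\dot z)$.
Take $\ell'\ge\ell$ such that all chosen objects lie in $P_{I_{\ell'}}$ and
$\HS_{\ell'}$. Let $\dot Y\in\HS_{\ell'}$ consist of the pairs
$(\emptyset,\pi\dot z)$, where $\dot z$ is a chosen name and $\pi$ is an
automorphism of $I_{\ell'}$.

Suppose that $s\Vdash\exists z\,\psi(\dot y,z)$, where $\dot y\in\nm(\dot X)$.
Extend $s$ so that its domain contains supports in $I_\ell$ for $\dot y$ and the
parameters. Then some $q$ and $\dot z$ were chosen for $p=s\res I_\ell$ and
$\dot y$. Take an automorphism $\pi$ of $I_{\ell'}$ fixing $\dom p$ pointwise,
with $\dom(\pi q)\cap\dom s=\dom p$. By \eqref{eq:amal}, $s$ is compatible with
$\pi q$, and $\pi q\Vdash\psi(\dot y,\pi\dot z)$. By density, $\dot Y^G$
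contains a witness for each $y\in X$ that has one.

\emph{Power Set.} Choose an uncountable regular
$\kappa>|P_{I_\ell}\times\nm(\dot X)|$ with $(\kappa,0)\ge\ell$. We show that
every subset of $X$ in $N$ lies in $N_\kappa$. Then $\mathcal P(X)^{N_\kappa}$
is the power set of $X$ in $N$.

Let $Y=\dot Y^G\subseteq X$, where $\dot Y\in\HS$ is supported by $e$. Put
\[R=\{(p\res I_\ell,\dot y):\dot y\in\nm(\dot X),\ p\in P_{I_\ell\cup e},\
p\res e\in G_e,\ p\Vdash\dot y\in\dot Y\}.\]
A condition in $P_{I_\ell\cup e}$ belongs to $G$ if its restrictions to $I_\ell$
and to $e$ do. Together with Lemma~\ref{lem:restrict}, this gives
\[Y=\{\dot y^G:(s,\dot y)\in R\text{ for some }s\in G_{I_\ell}\}.\]
Now $R\in V[G_e]$ is a subset of a ground model set of size less than $\kappa$.
By (F2), $R\in V[G_{e_\kappa}]$, and hence $Y\in V[G_{I_\kappa}]$. So there are
a name $\dot Y'\subseteq P_{I_\kappa}\times\nm(\dot X)$ and $r\in G$ with
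$r\Vdash\dot Y=\dot Y'$, in a large enough set-sized part of $P$. Enlarge $e$ to
contain $\dom r$.

If $\pi$ is an automorphism of $I_\kappa$ fixing $e_\kappa$ pointwise, then its
canonical extension fixes $e$ pointwise, by induction on levels. Thus
$r\Vdash\dot Y=\pi\dot Y'$. The union of all these names $\pi\dot Y'$ belongs to
$\HS_\kappa$ and has value $Y$.

\emph{$\BPI$.} Every nontrivial Boolean algebra in $N$ lies in some $N_\ell$,
and has an ultrafilter there by Theorem~\ref{thm:uf}.
\end{proof}

Every set of ordinals in $N$ lies in $V[G_e]$ for some finite closed
$e\subseteq I$. By (F1), $N$ has the same cofinalities and $\omega$-sequences of
ordinals as $V_0$. Fix an uncountable regular $\kappa$. By (F2), every subset of
$\kappa$, or of $\kappa\times\kappa$, in $N$ lies in $V[G_e]$ for some finite
closed $e\subseteq I_{\kappa^+}$. We now verify (1)--(3).

\subsection*{The case $\kappa\notin\dom F$}
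Here $I_{\kappa^+}=I_\kappa$. By (F2), every club of $\kappa$ in $N$ contains a
club of $V$. The set of clubs of $\kappa$ in $V$ is well-orderable in $N$. So,
given a $\kappa$-sequence of members of the club filter, we can choose clubs
inside them and take the diagonal intersection. The club filter is therefore
normal, and Fodor's lemma holds.

\subsection*{Type I}
Let $\mu=F(\kappa)$. Each $Z_\xi=\{\alpha:h(\alpha)\ge\xi\}$ contains a generic
club, so $h$ is as required. For $\mu$-completeness, let
$\langle X_\eta:\eta<\nu\rangle\in N$ be a sequence of nonstationary sets, with
$\nu<\mu$. It lies in $W=V[G_e]$ for some finite closed
$e\subseteq I_{\kappa^+}$.

Fix $\eta$. Some club disjoint from $X_\eta$ lies in $V[G_d]$ for a finite
closed $d\subseteq I_{\kappa^+}$. Put $b=d\setminus I_\kappa$. Each $u\in b$ has
$d_u=\emptyset$, so $P_d\simeq P_{d_\kappa}\times P_b$. The first factor has a
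dense subset of size less than $\kappa$. Hence $V[G_b]$ already contains a club
disjoint from $X_\eta$.

It follows that some condition in $\prod_{u\in b\setminus e}Q_u$ forces over $W$
that $X_\eta$ is nonstationary. This is a finite product of forcings of the form
$K_\zeta$. By Lemma~\ref{lem:code}, for all sufficiently large $\xi<\mu$, the
forcing $K_\xi$ forces over $W$ that $X_\eta$ is nonstationary.

Since $\mu$ is regular in $W$, a single $\xi$ works for all $\eta<\nu$. Choose a
node $u=((\kappa,0),\emptyset,\check Z_\xi,j)$ outside $e$. In
$V[G_{e\cup\{u\}}]$, a model of $\ZFC$ in which $\kappa$ is regular, every
$X_\eta$ is nonstationary. Their union is therefore nonstationary there, and so
also in $N$.

\subsection*{Types II and III}
Let $U=\bigcup_nU_{(\kappa,n)}$. Every subset of $\kappa$ in $N$ lies in some
$N_{(\kappa,n)}$. So $U$ is an ultrafilter on $\mathcal P(\kappa)^N$ that
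contains all clubs of $N$ and all the sets $T_m$. In particular, $E\supseteq T_0$
is stationary in $N$. We claim that
\begin{equation}\label{eq:club}
\text{if $B\in U$ and $m<\omega$, then $B\cup Z_m$ contains a club in $N$.}
\end{equation}
Take $\ell=(\kappa,n)$ with $B\in U_\ell$, a finite closed $d\subseteq I_\ell$,
and a simple $P_d$-name $\dot B$ for $B$. By Lemma~\ref{lem:restrict}, some
$p\in G_d$ forces $\dot B\in\dot U_\ell$. Let $\dot A$ be a simple $P_d$-name for
the set that equals $\dot B\cup Z_m$ if $p$ is in the generic, and equals
$\kappa$ otherwise. Then $u=(\ell,d,\dot A,0)$ was selected, and
$C_u\subseteq B\cup Z_m$. This proves \eqref{eq:club}.

Taking $B=T_m$ shows that $h\ge m$ on a club. This gives (2), since every filter
is $\omega$-complete. Finally, suppose that $X\subseteq E$ and $X\notin U$. Apply
\eqref{eq:club} with $m=0$ to $B=\kappa\setminus X\supseteq Z_0$. It shows that
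$X$ is nonstationary. Two disjoint sets cannot both be in $U$, so $E$ is an atom.
In type III we have $E=E^\kappa_\lambda$. This gives (3), and completes the proof
of Theorem~\ref{A}.\qed

\section{Proof of Theorem~\ref{C}}

Work in $\ZF$. Write $\acc C$ for the set of limit points of $C$ below $\sup C$.
We use that the intersection of a given $\omega$-sequence of clubs of an
uncountable regular cardinal is a club. This needs no choice.

Under either hypothesis there are a set of ordinals $a$ and a sequence
$\langle C_\alpha:\alpha\in\Lambda\rangle\in L[a]$ with the following properties.
\begin{itemize}
\item $\Lambda$ is a set of limit ordinals below $\kappa$ that contains every
limit ordinal in $(\mu,\kappa)$ of cofinality at most $\mu$.
\item $C_\alpha$ is club in $\alpha$, and $\otp C_\alpha<\alpha$ if $\alpha>\mu$.
\item If $\beta\in\acc C_\alpha$, then $\beta\in\Lambda$ and
$C_\beta=C_\alpha\cap\beta$.
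\end{itemize}
In case (i), take $a=\emptyset$ and use Jensen's global square sequence on the
singular limit ordinals of $L$ \cite{Je}. In case (ii), $\kappa=(\nu^+)^L$ for
some $\nu$ of cardinality $\mu$. Let $a$ code a bijection between $\mu$ and
$\nu$, so that $\kappa=(\mu^+)^{L[a]}$. Then apply in $L[a]$ Jensen's theorem
\cite{Je} that $\square_\mu$ holds if $\mu^+$ is not Mahlo in $L$.

Let $M$ be the inner model of sets hereditarily definable from ordinals and the
parameter $a$. It satisfies $\ZFC$ and contains $L[a]$. It has no measurable
cardinal. Otherwise every uncountable cardinal would be inaccessible in $L$,
contrary to both (i) and (ii). Consequently:
\begin{quote}
$(\dagger)$ If $S\in M$ is an atom and $f\in M$ is a function on $S$ whose fibres
are all nonstationary, then there is an $\omega$-valued function $k$ such that
all fibres of $k\circ f$ are nonstationary.
\end{quote}
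Indeed, the image under $f$ of the club ultrafilter on $S$, restricted to $M$,
belongs to $M$ and is a nonprincipal ultrafilter there. So it is countably
incomplete in $M$.

Suppose for a contradiction that $E^\kappa_\lambda$ is an atom.

\medskip\noindent\emph{Step 1: a function on $\mu$.}
For limit $\alpha<\kappa$ of cofinality at most $\mu$, define
$o(\alpha)=\alpha$ if $\alpha\le\mu$, and $o(\alpha)=o(\otp C_\alpha)$ otherwise.
This map preserves cofinality. For $\delta\in E^\kappa_\mu$ define $B_\delta$ by
$B_\mu=\acc\mu$ and
\[B_\delta=\{\alpha\in\acc C_\delta:\alpha>\mu,\
\otp C_\alpha\in B_{\otp C_\delta}\}\qquad(\delta>\mu).\]
By coherence and induction, $B_\delta$ is club in $\delta$, and $o$ maps it
order-isomorphically onto a club of $\mu$.

If $C\subseteq\kappa$ is club and $\delta\in\acc C\cap E^\kappa_\mu$, then
$o[C\cap B_\delta]$ is club in $\mu$. So the preimage under $o$ of a stationary
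subset of $E^\mu_\lambda$ is a stationary subset of $E^\kappa_\lambda$. Hence
$E^\mu_\lambda$ is an atom. Applying $(\dagger)$ to the identity, we get
$g\colon E^\mu_\lambda\to\omega$ such that $\{\beta:g(\beta)\ge n\}$ is
stationary for every $n$.

\medskip\noindent\emph{Step 2: a coherent function on $\kappa$.}
For $\gamma<\alpha\in\Lambda$ put
\[f_\gamma(\alpha)=C_\alpha\cap\bigl(\min(C_\alpha\setminus\gamma)+1\bigr).\]
Suppose that every $f_\gamma$ is constant, with value $D_\gamma$, on a stationary
subset of $E^\kappa_\lambda$. Since $E^\kappa_\lambda$ is an atom, $D_\gamma$ is
unique, and any two of the $D_\gamma$ are initial segments of a common
$C_\alpha$. So $D=\bigcup_\gamma D_\gamma$ is a club of $\kappa$ with
$D\cap\beta=C_\beta$ for all $\beta\in\acc D$. This is impossible, since
$\otp(D\cap\beta)=\beta$ for some $\beta\in\acc D$ above $\mu$.

So fix $\gamma$ for which $f_\gamma$ has no stationary fibre in
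$E^\kappa_\lambda$. By $(\dagger)$, there is an $\omega$-valued function
$t=k\circ f_\gamma$ on $\Lambda\setminus(\gamma+1)$ with no stationary fibre in
$E^\kappa_\lambda$. By coherence, $t(\alpha)=t(\delta)$ whenever
$\alpha\in\acc C_\delta$ and $\alpha>\min(C_\delta\setminus\gamma)$.

\medskip\noindent\emph{Step 3: comparing the two functions.}
For a club $C\subseteq\kappa$, let $C^\circ$ be the nonempty set of
$\delta\in\acc C\cap E^\kappa_\mu$ above $\gamma$ and $\mu$. For
$\delta\in C^\circ$ put
\[R(C,\delta)=o\bigl[\{\alpha\in C\cap B_\delta:
\alpha>\min(C_\delta\setminus\gamma)\}\bigr].\]
This is a club of $\mu$. Each of its points of cofinality $\lambda$ is
$o(\alpha)$ for some $\alpha\in C\cap E^\kappa_\lambda$ with
$t(\alpha)=t(\delta)$. By the choice of $g$, the set
\[X=\{\alpha\in E^\kappa_\lambda:\alpha>\max(\gamma,\mu),\
g(o(\alpha))\ge t(\alpha)\}\]
therefore meets every club. As $E^\kappa_\lambda$ is an atom, there is a club $C$
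with $C\cap E^\kappa_\lambda\subseteq X$.

For each $n$ there is $\delta\in C^\circ$ with $t(\delta)\ge n$. To see this,
take a club $C'\subseteq C$ with $t\ge n$ on $C'\cap E^\kappa_\lambda$, and any
$\delta\in(C')^\circ$. Let $\delta_n$ be the least $\delta\in C^\circ$ with
$t(\delta)\ge n$. Then $g\ge n$ on $R(C,\delta_n)\cap E^\mu_\lambda$. The club
$\bigcap_nR(C,\delta_n)$ contains a point $\beta$ of cofinality $\lambda$, and
$g(\beta)\ge n$ for every $n$. This contradiction proves Theorem~\ref{C}.\qed

\medskip
The argument for $(\dagger)$, with $a=S$, also shows that in a model with the
cofinalities of $L$, every atom $S$ is a countable union of nonstationary sets.
So the restriction to $F(\kappa)=\omega$ in Theorem~\ref{A}(3) cannot be removed.

\end{document}
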